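\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Piercing tight triples with three lines: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGinnis and Zerbib proved that, given six families of compact connected sets in the plane in which every colorful triple is tight, one of the families can be pierced by three lines. This settled a problem of Eckhoff. Their proof, and its refinement to five families by Csizmadia, rest on the colorful KKM theorem. We give a short self-contained proof, also for five families, in which the intermediate value theorem takes the place of the colorful KKM theorem.
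\end{abstract}

\maketitle

\section{Introduction}

A collection of lines {\em pierces} a family $\F$ of nonempty sets in the plane if each member of $\F$ meets one of the lines. The family has {\em property $T(r)$} if each subfamily with at most $r$ members is pierced by a single line.

For compact convex sets, Eckhoff showed that two lines suffice under property $T(4)$ \cite{Eckhoff1}, but not under property $T(3)$ \cite{Eckhoff2}. For $T(3)$ families, Kramer \cite{Kramer} obtained a bound of five lines. In 1993 Eckhoff \cite{Eckhoff3} lowered it to four, leaving open whether three lines are enough.

Following Holmsen \cite{Holmsen}, we call three sets $A,B,C$ a {\em tight triple} if
$$\conv(A\cup B)\cap\conv(A\cup C)\cap\conv(B\cup C)\neq\emptyset.$$
Three sets met by a line are tight: choose a point of each on the line and take the middle one. Thus the following theorem, from 2021, solves Eckhoff's problem when applied to six copies of one family.

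\begin{theorem}[McGinnis--Zerbib \cite{MZ}]\label{main}
Suppose that $\F_1,\dots,\F_6$ are families of compact connected sets in $\R^2$, and that any three sets taken from three different families form a tight triple. Then some $\F_i$ is pierced by three lines.
\end{theorem}

The proof in \cite{MZ} encodes triples of lines by the points of a $5$-dimensional simplex and applies Gale's colorful KKM theorem \cite{Gale}. In 2025 Csizmadia \cite{Cs} applied the same theorem to a $4$-dimensional simplex. Assuming that each colorful triple is met by a line, he showed that five families suffice, and that the three lines may be taken concurrent or parallel. We know of no earlier proof that avoids a KKM-type theorem, even for a single $T(3)$ family.

Here we prove Theorem \ref{main} from first principles, using only five of the families. Apart from the usual reduction to finite families, the only tool is the intermediate value theorem. We sweep the plane with a horizontal line and mark two points $\alpha,\beta$ on it, possibly at infinity, each given by a monotone equation in one variable. At the start of the sweep $\alpha<\beta$, and at the end $\alpha>\beta$. In a counterexample to the theorem, however, their order could never change.

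Some ingredients are borrowed. That three sets in alternate regions of three lines violate tightness is the final step in \cite{MZ}, and the arrangement of five sets around three concurrent lines in Figure \ref{fig} is the one reached in \cite{Cs}. Looking at the interval that ends first is the standard greedy way to pierce intervals, and finding three concurrent lines by a continuity argument goes back to Buck and Buck \cite{BB}. What is new is the elementary route to this arrangement.

\section{Proof of Theorem \ref{main}}

Suppose that none of $\F_1,\dots,\F_5$ is pierced by three lines. We may take these families to be finite. Indeed, the triples of lines in the projective plane form a compact space, and the triples that meet a given compact set form a closed subset of it. Hence three lines pierce $\F_i$ as soon as this is true of all its finite subfamilies.

Let $\F$ be the disjoint union of $\F_1,\dots,\F_5$, and give the members of $\F_i$ {\em color} $i$. Write $h_t$ for the line $y=t$. Call a subfamily $\G\subseteq\F$ {\em $t$-admissible} if its members miss $h_t$ and, for any two lines, it has a member of each color that misses both. By our assumption, the family $\G_t$ of all members of $\F$ that miss $h_t$ is $t$-admissible.

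Let $\G$ be $t$-admissible. Its members are connected, so it splits into the family $\G^+$ of sets above $h_t$ and the family $\G^-$ of sets below $h_t$. Seen from a point $(s,t)$, a set $S\in\G$ occupies the compact interval
$$I(S)=\Big\{\frac{x-s}{y-t} : (x,y)\in S\Big\}.$$
That is, $c\in I(S)$ exactly when the line $x-s=c(y-t)$ meets $S$. For each sign put
\begin{align*}
a^\pm(\G)&=\min\{\max I(S) : S\in\G^\pm\},\\
b^\pm(\G)&=\max\{\min (I(S)\cup I(S')) : S,S'\in\G^\pm \text{ have different colors}\},
\end{align*}
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. All five colors occur in $\G$, so for at least one sign both numbers are finite.

Fix $t$ and let $s$ increase through $\R$. The endpoints of $I(S)$ move continuously and strictly monotonically, from $+\infty$ to $-\infty$ if $S\in\G^+$, and from $-\infty$ to $+\infty$ if $S\in\G^-$. So each of $a^--a^+$ and $b^--b^+$, as a function of $s$, is either an increasing bijection of $\R$ or an infinite constant. Hence there are unique $\alpha=\alpha_t(\G)$ and $\beta=\beta_t(\G)$ in $[-\infty,+\infty]$ such that, for all $s\in\R$,
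\begin{equation}\label{signs}
\sgn(a^--a^+)=\sgn(s-\alpha)\quad\text{and}\quad \sgn(b^--b^+)=\sgn(s-\beta).
\end{equation}
Note that $\alpha$ is finite unless $\G^-$ or $\G^+$ is empty, and that
\begin{equation}\label{ends}
(\alpha,\beta)=(-\infty,+\infty)\ \text{ if }\G^-=\emptyset,\qquad
(\alpha,\beta)=(+\infty,-\infty)\ \text{ if }\G^+=\emptyset.
\end{equation}

\begin{lemma}\label{order}
If $\G\subseteq\HH$ are $t$-admissible, then either $\alpha_t<\beta_t$ for both families, or $\alpha_t>\beta_t$ for both.
\end{lemma}

\begin{proof}
Otherwise the closed interval between $\alpha_t(\G)$ and $\alpha_t(\HH)$ and the closed interval between $\beta_t(\G)$ and $\beta_t(\HH)$ have a common point $s$. This point is finite. Indeed, if the first interval contains $+\infty$, then $\G^+=\emptyset$, so $b^-(\G)$ and $b^-(\HH)$ are finite, and the second interval does not contain $+\infty$. The case of $-\infty$ is symmetric.

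Look from the point $(s,t)$. Enlarging a family can only decrease $a^\pm$, so \eqref{signs} gives
$$a^+(\HH)\le a^-(\HH)\le a^-(\G)\le a^+(\G),$$
or the same chain with $+$ and $-$ exchanged. Enlarging a family can only increase $b^\pm$, so the corresponding statement holds for $b^\pm$ with the inequalities reversed. Thus the real numbers $a=\min\{a^+(\G),a^-(\G)\}$ and $b=\max\{b^+(\G),b^-(\G)\}$ satisfy, for both signs,
\begin{equation}\label{ab}
a^\pm(\HH)\le a\le a^\pm(\G)\quad\text{and}\quad b^\pm(\G)\le b\le b^\pm(\HH).
\end{equation}

By \eqref{ab}, some $A^+\in\HH^+$ has $I(A^+)\subset(-\infty,a]$, and members of $\HH^+$ of two different colors have their intervals in $[b,\infty)$. So we can choose $B^+\in\HH^+$, colored differently from $A^+$, with $I(B^+)\subset[b,\infty)$. Also by \eqref{ab}, the sets $S\in\G^+$ with $I(S)\subset(b,\infty)$ all have the same color. If there are such sets and their color is not that of $A^+$, we take $B^+$ to be one of them. Choose $A^-,B^-\in\HH^-$ in the same way.

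Some color appears on none of these four sets. Since $\G$ is admissible, it has a member $M$ of that color with $a,b\notin I(M)$. The interval $I(M)$ does not lie to the left of $a$, by \eqref{ab}, and it does not lie to the right of $b$, by the choice of $B^\pm$. Therefore $a<b$ and $I(M)\subset(a,b)$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw (-4,0)--(4,0) node[right] {$h_t$};
\draw (1.54,-2.2)--(-1.54,2.2) node[above] {$a$};
\draw (-1.54,-2.2)--(1.54,2.2) node[above] {$b$};
\fill (0,0) circle (2pt);
\draw[fill=gray!25] (-2.3,1) ellipse (.8 and .5);
\draw[fill=gray!25] (2.3,1.1) ellipse (.7 and .55);
\draw[fill=gray!25] (0,-1.65) ellipse (.55 and .45);
\draw (2.4,-1) ellipse (.8 and .5);
\draw (-2.2,-1) ellipse (.7 and .5);
\node at (-2.3,1) {$A^+$};
\node at (2.3,1.1) {$B^+$};
\node at (2.4,-1) {$A^-$};
\node at (-2.2,-1) {$B^-$};
\node at (0,-1.65) {$M$};
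\end{tikzpicture}
\caption{The line $h_t$ and the lines $x-s=c(y-t)$ for $c=a,b$. The set $M$ lies in one of the two middle sectors. Together with the pair on the other side of $h_t$, it forms a triple that is not tight.}
\label{fig}
\end{figure}

Move the origin to $(s,t)$. A half-turn about the origin preserves all the intervals and exchanges the two sides, so we may assume that $M$ lies below the $x$-axis. Then
$$A^+\cup B^+\subset\{y>0\},\qquad A^+\cup M\subset\{x\le ay\},\qquad B^+\cup M\subset\{x\ge by\}.$$
As $a<b$, these three half-planes have no common point. So $A^+,B^+,M$ have three different colors and do not form a tight triple, contrary to the hypothesis.
\end{proof}

We now let $t$ vary. Call $t$ {\em low} if $\alpha_t(\G_t)<\beta_t(\G_t)$, and {\em high} if $\alpha_t(\G_t)>\beta_t(\G_t)$. By Lemma \ref{order} with $\G=\HH=\G_t$, every $t$ is low or high. By \eqref{ends}, $t$ is low when $h_t$ passes below all the sets, and high when it passes above them.

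Let $t$ be low, and choose $s$ with $\alpha_t(\G_t)<s<\beta_t(\G_t)$. By \eqref{signs}, at the point $(s,t)$ we have
$$a^+(\G_t)<a^-(\G_t)\quad\text{and}\quad b^-(\G_t)<b^+(\G_t).$$
If $u$ is close enough to $t$, the finitely many compact sets in $\G_t$ miss $h_u$ and keep their sides. So $\G_t$ is $u$-admissible and $\G_t\subseteq\G_u$. Moreover, by continuity, the two inequalities for the fixed family $\G_t$ still hold at $(s,u)$, which means that $\alpha_u(\G_t)<s<\beta_u(\G_t)$. By Lemma \ref{order}, $u$ is low.

Thus the set of low numbers is open. Reversing the inequalities shows that the set of high numbers is open as well. We have split $\R$ into two disjoint nonempty open sets, which is impossible. \qed

\section{Concluding remarks}

For a single family, as in Eckhoff's problem, the colors can be ignored. Then $b^\pm(\G)$ is just the largest left endpoint of an interval $I(S)$ with $S\in\G^\pm$, and the choice of $B^\pm$ needs no care.

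The proof only uses triples of lines in which one line is horizontal. The reduction to finite families works for such triples too, since the horizontal lines and the line at infinity together form a closed set. So the direction of one of the three piercing lines may be prescribed. For line transversals this was observed in \cite{Cs}.

Five colors were needed only to give $M$ a color different from those of $A^\pm$ and $B^\pm$. McGinnis and Zerbib \cite{survey} expect three families to suffice when each colorful triple is met by a line. The present argument does not decide this.

\end{document}
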